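# Distinguishing gravitational-wave signals from detector noise transients beyond the qscan limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity Spy and its successors separate gravitational-wave (GW) signals from glitches using qscans, which discard the absolute phase of the strain. This phase is random for mergers, while short glitches cluster at a few values. We add a phase test to an arbitrary qscan classifier, without retraining. With $N$ phase symbols and one glitch polarity, the test divides the false veto probability of every dominant-mode source by exactly $N$. For $N=2$ this holds for every waveform. For phase-locked glitches, the added miss probability falls exponentially with the squared signal-to-noise ratio (SNR) $\rho$. A reduction of order $\rho/\sqrt{\ln\rho}$ is then attainable, and no classifier can improve on the best phase-blind one by more than a factor of order $\rho$. All results are analytic.

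## I. Introduction

Candidate events from LIGO and Virgo must be checked for noise transients (glitches), often using the strain of a single detector. Blips, low frequency blips and tomtes are especially troublesome because they resemble high mass compact binary coalescences (CBCs).

Jarov et al. [1] adapted the Gravity Spy image classifier [2] to this task by training separate networks on qscans [3] for different mass ranges. They reached 97% accuracy on simulated signals, flagged 75% of the retracted O3b candidates, and flagged none of the confirmed events they tested. That work led to GSpyNetTree [4] and to the current tool, GSpyNetTree-O4 [5]. Its low, high and extremely high mass networks identify 97.9%, 97.7% and 95.4% of glitches. They wrongly flag 2.0%, 4.0% and 2.2% of samples containing only a signal.

All of these networks see only the magnitudes of time-frequency tiles. Merritt et al. [6] noted that this hides the sign of a glitch, and that most loud Livingston tomtes are negative. Bondarescu, Lundgren and Macas [7] modeled short glitches as pulses of constant phase. They found Livingston tomtes near phase $\pi$, LIGO blips and low frequency blips near $0$ and $\pi$, and Virgo glitches near $\pm\pi/2$, with some intrinsic scatter. Dooney et al. [8] have also stressed the limits of magnitude-only inputs. Strain-based glitch models [6, 7, 9, 10] retain the phase, but we know of no result stating what it adds to a given classifier.

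We prove such results for arbitrary qscan classifiers, including those of [1, 4, 5]. A phase test reduces false vetoes by an exactly known factor, at a bounded cost in missed glitches (Theorems 1 and 2). Even an ideal qscan network is strictly suboptimal, and any phase preference at the decision threshold lets us lower both error rates (Theorems 3 and 4). We also determine the largest possible gain up to a logarithm (Theorem 5).

The uniform phase of CBC signals [11], the Neyman–Pearson lemma and invariance arguments [12], and nearest-neighbor decoding of phase symbols [13] are standard ingredients. Our contribution is the combined classifier and its guarantees.

## II. Methods

### A. Describing the data and classifiers

Let $x(f)$, $f>0$, be the whitened strain, with inner product $\langle a,b\rangle=\int_0^\infty a^*b\,df$. We treat the whitening filter as fixed. The data are $x=h+n$ for a signal and $x=g+n$ for a glitch, with independent noise $n$.

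Unless stated otherwise, the noise is stationary and Gaussian, with $\mathrm{Re}\langle a,n\rangle\sim\mathcal N(0,\|a\|^2)$. The norm of a waveform is then its SNR, and the law of $n$ is invariant under the rotations $n\mapsto e^{i\theta}n$. Only finitely many linear filters are ever applied, so we project the data onto a finite-dimensional complex space containing them. We write $\Phi$ for the standard normal distribution function.

A classifier $C(x)\in[0,1]$ gives the probability of flagging a candidate as a glitch. Its false veto and miss probabilities are

$$\alpha(C)=\mathbb E_{\rm signal}\,C,\qquad \beta(C)=1-\mathbb E_{\rm glitch}\,C .$$

We call $C$ *phase-blind* if $C(e^{i\theta}x)=C(x)$ for all $\theta$. A qscan is built from the numbers $|\langle q,x\rangle|^2$ for positive-frequency tiles $q$, so every qscan classifier is phase-blind. This remains true with any network architecture, the Mercator projection of [1], or routing by a phase-maximized mass estimate.

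Let $T(\alpha)$ be the smallest miss probability among classifiers with false veto probability at most $\alpha$. Let $T_0(\alpha)$ be the same quantity for phase-blind classifiers.

### B. Decoding the phase

Choose $L$ unit-norm templates of zero phase,

$$w_\ell(f)=B_\ell(f)e^{-2\pi i ft_\ell},\qquad B_\ell\ge0 .$$

Fix $N\ge2$, put $\omega=e^{2\pi i/N}$, and suppose the vectors $\omega^jw_\ell$ are distinct. The *symbol* of the data is

$$J(x)=\arg\max_{j\in\mathbb Z_N}\ \max_\ell\ \mathrm{Re}\langle\omega^jw_\ell,x\rangle ,$$

with ties broken uniformly at random. It costs one matched filter per spectral shape and satisfies $J(\omega x)=J(x)+1$.

Let $S\subset\mathbb Z_N$ be the symbols expected for glitches, and put $\epsilon=|S|/N$. Our classifier is

$$C_S(x)=C(x)\,\mathbf 1\{J(x)\in S\}.\tag{1}$$

A flag is therefore upheld only when the phase is also glitch-like. The clusters in [7] suggest $N=2$, $S=\{1\}$ for Livingston tomtes, and $N=4$, $S=\{0,2\}$ for LIGO blips and low frequency blips.

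## III. Phases of signals and glitches

### A. GW signals

Rule (1) never adds a flag, so every event accepted by $C$ is still accepted. Symmetry determines how many false flags are removed.

**Theorem 1.** Let $C$ be phase-blind.

(a) For $N=2$, any GW waveform with a uniformly distributed polarization angle has $\alpha(C_S)=\epsilon\,\alpha(C)$.

(b) For every $N$, any dominant-mode source $h=e^{2i\phi}u$, with fixed $u$ and uniform orbital phase $\phi$, has $\alpha(C_S)=\epsilon\,\alpha(C)$.

(c) Suppose the polarizations obey $h_\times=-i\xi h_+$ with constant $0<|\xi|\le1$. Let the polarization angle be uniform and the sources be uniform in Euclidean volume. Then, for every $N$ and at each fixed SNR,

$$\alpha(C_S)\le G(\xi)\,\epsilon\,\alpha(C),\qquad G(\xi)=\frac1{|\xi|}\left(\frac{2}{1+\xi^2}\right)^{3/2}.$$

*Proof.* If $x$ and $\omega x$ have the same law, then

$$\mathbb E\big[C(x)\mathbf 1\{J(x)=j\}\big]=\mathbb E\big[C(\omega x)\mathbf 1\{J(\omega x)=j\}\big]=\mathbb E\big[C(x)\mathbf 1\{J(x)=j-1\}\big].$$

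These $N$ expectations are equal and sum to $\alpha(C)$, so $\alpha(C_S)=\epsilon\alpha(C)$. In (a), adding $\pi/2$ to the polarization angle reverses both antenna patterns and sends $h$ to $-h$. In (b), adding $\pi/N$ to $\phi$ sends $h$ to $\omega h$. Both cases have the required invariance.

For (c), fix the sky position and the intrinsic waveform. At distance $R$,

$$h=R^{-1}(\cos\chi-i\xi\sin\chi)\,u=Ae^{i\vartheta}u ,$$

where $\chi$ is uniform. Put $b^2=\cos^2\chi+\xi^2\sin^2\chi\le1$, so that $A=b/R$. The volume element is $R^2|dR|=b^3A^{-4}|dA|$. At fixed $A$, the density of $\chi$ relative to uniform is thus $b^3/\overline{b^3}$, where the bar averages over $\chi$.

Since $|d\vartheta/d\chi|=|\xi|/b^2$, Jensen's inequality bounds the relative density of $\vartheta$ by

$$\frac{b^5}{|\xi|\,\overline{b^3}}\le\frac1{|\xi|\,(\overline{b^2})^{3/2}}=G(\xi).$$

The value of $\alpha(C)$ does not depend on $\vartheta$, and uniform $\vartheta$ would give $\alpha(C_S)=\epsilon\alpha(C)$. The bound follows. ∎

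Parts (a) and (b) hold separately for each mass, spin and distance. Part (a) includes precession, eccentricity and all higher modes, and needs only sign-symmetric noise.

Part (c) uses the elliptical polarization model of [14]. It covers nonprecessing signals built from harmonics with $\ell=|m|$ of any strength, for which $\xi=2\cos\iota/(1+\cos^2\iota)$ at inclination $\iota$. At $30^\circ$, $45^\circ$ and $60^\circ$, $G$ is below 1.03, 1.16 and 1.69.

### B. Short glitches

The cost of rule (1) depends on the separation between symbols,

$$d_k=\tfrac12\min_{\ell,\ell'}\|w_\ell-\omega^kw_{\ell'}\| .$$

**Theorem 2.** Suppose that

$$g=\rho\,\omega^{j_0}w_{\ell_0}+e,\qquad j_0\in S,\qquad\|e\|\le r,\tag{2}$$

where the residual $e$ is otherwise arbitrary. Then, for every classifier $C$,

$$\beta(C_S)\le\beta(C)+\eta,\qquad \eta:=\mathbb P_g(J\notin S)\le L\sum_{j\notin S}\Phi(r-\rho\,d_{j-j_0}).\tag{3}$$

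*Proof.* The first inequality follows from $C-C_S\le\mathbf 1\{J\notin S\}$.

Put $v_0=\omega^{j_0}w_{\ell_0}$. If $J\notin S$, then some $v=\omega^jw_\ell$ with $j\notin S$ has $\mathrm{Re}\langle v_0-v,x\rangle\le0$. After division by $\|v_0-v\|$, this variable is normal with unit variance. Both vectors have unit norm, so its mean is at least $\rho\|v_0-v\|/2-r\ge\rho d_{j-j_0}-r$. A union bound completes the proof. ∎

Any finite bank gives the $d_k$ directly. The concern is that a time shift can imitate a phase shift, so a dense bank might make them tiny. The next lemma excludes this for broadband glitches.

**Lemma 1.** Let $w,w'$ be templates with amplitudes $B,B'$ and arbitrary arrival times. Put $c=\int BB'df>0$ and $p=BB'/c$, and let $|\theta|\le\pi$.

(a) Define the octave overlap $\Omega=\int\min\{p(f),2p(2f)\}\,df$. Then

$$\tfrac12\|w-e^{i\theta}w'\|\ge\tfrac13\sqrt\Omega\,|\sin(\theta/2)| .$$

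(b) Let $\nu>1$. Suppose both amplitudes have the form $f^{(\nu-1)/2}\int e^{-sf}d\lambda(s)$, each with its own positive measure $\lambda$ on $(0,\infty)$. Then

$$\mathrm{Re}\langle w,e^{i\theta}w'\rangle\le\cos^{\nu+1}\!\Big(\frac{\theta}{\nu+1}\Big),$$

and this bound is attained within the class.

*Proof.* Let $\tau$ be the difference of the arrival times and $\varphi(f)=\theta+2\pi f\tau$. Then $\mathrm{Re}\langle w,e^{i\theta}w'\rangle=c\int p\cos\varphi\,df$, and $c\le1$ by Cauchy–Schwarz.

(a) With $\Delta^2=\int p\,|e^{i\varphi}-1|^2df$, we have

$$\|w-e^{i\theta}w'\|^2=2(1-c)+c\Delta^2\ge\min(2,\Delta^2).$$

The delay cancels in the identity $\theta=2\varphi(f)-\varphi(2f)$, which is also used to detect the polarity of speech [15]. Hence

$$|e^{i\theta}-1|\le2|e^{i\varphi(f)}-1|+|e^{i\varphi(2f)}-1| .$$

Take $L^2$ norms with weight $\min\{p(f),2p(2f)\}$. This gives $2\sqrt\Omega\,|\sin(\theta/2)|\le3\Delta$. Since $\Omega\le1$, the claim follows.

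(b) Here $p$ is a mixture of the densities $p_s=s^\nu f^{\nu-1}e^{-sf}/\Gamma(\nu)$. With $\tan a=2\pi\tau/s$ and $|a|<\pi/2$,

$$\int p_s\cos\varphi\,df=\mathrm{Re}\big[e^{i\theta}(1-i\tan a)^{-\nu}\big]=\cos^\nu\!a\,\cos(\nu a+\theta).$$

If the last cosine is not positive, the bound holds for this component. Otherwise choose $a'\in(-\pi/2,\pi/2)$ with $a'\equiv-\nu a-\theta\pmod{2\pi}$. Then $|\nu a+a'|\ge|\theta|$, and concavity of $\ln\cos$ gives

$$\cos^\nu\!a\,\cos a'\le\cos^{\nu+1}\!\Big(\frac{\nu a+a'}{\nu+1}\Big)\le\cos^{\nu+1}\!\Big(\frac{\theta}{\nu+1}\Big).$$

Now average over $s$ and use $c\le1$. Equality holds when $B=B'$ contains a single exponential and $a=-\theta/(\nu+1)$. ∎

Part (a) covers the log-normal shapes $\exp[-\frac\gamma2\ln^2(f/f_0)]$ that describe whitened glitch spectra in [7]. For two such shapes, $\ln f$ is normal under $p$ with variance $1/(\gamma+\gamma')$. Therefore

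$$\Omega=2\Phi\big(-\tfrac12\sqrt{\gamma+\gamma'}\,\ln2\big),$$

whatever the peak frequencies. Part (b) gives sharp constants for a power-law rise followed by any mixture of exponential cutoffs.

## IV. Qscan networks as a base for a phase-aware classifier

### A. Testing the limits of qscan networks

We first show that further training cannot recover the lost information. No model of glitch shapes is needed.

**Theorem 3.** Suppose that, for some $\theta$, multiplication by $e^{i\theta}$ preserves the population of signal waveforms but not the population of glitch waveforms. Then $T(\alpha)<T_0(\alpha)$ for almost every $\alpha\in(0,1)$.

*Proof.* The data densities $p_h$ and $p_g$ of the two populations are Gaussian convolutions, so they are positive and real analytic. Convolution with a Gaussian is injective, so $p_g$ is not invariant under the rotation. Neither is $\Lambda=p_g/p_h$.

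A real analytic function that is not identically zero vanishes only on a null set [16]. Thus the level sets of $\Lambda$ are null, and almost every $x$ satisfies

$$\Lambda(e^{i\theta}x)\ne\Lambda(x),\qquad\nabla\Lambda(x)\ne0.\tag{4}$$

Let $a(t)=\mathbb P_{\rm signal}(\Lambda>t)$, which is continuous. By the Neyman–Pearson lemma, $\mathbf 1\{\Lambda>t\}$ is the only optimal classifier at level $a(t)$, up to null sets.

Take $x$ satisfying (4) and put $t=\Lambda(x)$. Because the gradient is nonzero, there is a small ball near $x$ on which $\Lambda(x')$ and $\Lambda(e^{i\theta}x')$ lie on opposite sides of $t$. No phase-blind classifier is therefore optimal at level $a(\Lambda(x))$. Under the signal law, $a(\Lambda(x))$ is uniform on $(0,1)$, so this covers almost every level.

Finally, $T_0$ is attained by the Neyman–Pearson test between the two phase-averaged populations. The inequality is thus strict. ∎

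With $\theta=\pi$, the theorem applies to all GW waveforms whenever the glitch population favors one polarity.

### B. Rebuilding the decision rule

Theorems 1(a,b) and 2 turn any operating point $(\alpha,\beta)$ of a qscan network into one at least as good as

$$(\epsilon\alpha,\ \beta+\eta).\tag{5}$$

Table I gives examples for spectra of the form in Lemma 1(b) with $\nu=5$. A single-exponential spectrum in this class has the same variance in $\ln f$ as a log-normal one with $\gamma\approx2.3$. Write

$$D=\Big[\tfrac12-\tfrac12\cos^6\!\big(\tfrac{\pi}{3N}\big)\Big]^{1/2},$$

so that $d_k\ge D$ for all $k\ne0$. If $L\le10^4$, $N\le8$ and $\rho D-r\ge5.6$, then (3) gives $\eta\le7\times10^4\,\Phi(-5.6)<10^{-3}$.

| $N$ | $\epsilon$, one polarity | $\epsilon$, both polarities | $D$ | Sufficient $\rho$ |
|---|---|---|---|---|
| 2 | 1/2 | 1 | 0.538 | $10.5+1.9r$ |
| 4 | 1/4 | 1/2 | 0.306 | $18.3+3.3r$ |
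| 8 | 1/8 | 1/4 | 0.159 | $35.4+6.4r$ |

*Table I. Factor $\epsilon$ multiplying the false veto probability, and a glitch SNR that guarantees $\eta<10^{-3}$.*

All 19 errors among the 500 high mass signals in [1] were labeled as blips or low frequency blips. Its extremely high mass network mislabeled 2 of 50 signals as low frequency blips. Treating these fractions as probabilities for dominant-mode signals, $N=4$ with both polarities lowers them from 3.8% to 1.9% and from 4% to 2%.

For GSpyNetTree-O4, rule (1) should be applied only to flags whose labels all belong to short glitch classes. These flags form a phase-blind classifier of their own, so their contribution to the dominant-mode false veto rate is also halved.

When glitches are quiet or their phases are scattered, $\eta$ may be too large for rule (1). A gentler rule still improves the network.

**Theorem 4.** Let a network flag candidates when a phase-blind score $s(x)$ exceeds $t$. Consider a signal population invariant under multiplication by $\omega$, whose score density $q$ is continuous and positive at $t$. Let $q_j$ be the joint density of the score and the event $J=j$ for glitches.

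If the $q_j$ are continuous at $t$ and the values $q_j(t)$ are not all equal, there are thresholds $t_j$ for which $\mathbf 1\{s>t_J\}$ has strictly smaller $\alpha$ and strictly smaller $\beta$.

*Proof.* Put

$$\bar q=\frac1N\sum_jq_j(t),\qquad a_j=\bar q-q_j(t),\qquad V=\sum_ja_j^2>0,$$

and choose $t_j=t+\delta\,[a_j+V/(2N\bar q)]$.

The proof of Theorem 1 shows that, for signals, $J$ is uniform and independent of $s$. Using $\sum_ja_j=0$ and $\sum_ja_jq_j(t)=-V$, the changes in the two errors are

$$\Delta\alpha=-\delta\,\frac{V q(t)}{2N\bar q}+o(\delta),\qquad \Delta\beta=-\delta\,\frac V2+o(\delta).$$

Both are negative for small $\delta>0$. ∎

The direction in which the thresholds move does not depend on the signal population. One choice of $\delta$ therefore works for every source in a compact family, provided $q$ is positive at $t$ and jointly continuous in the score and source parameters. The glitch population in this theorem is arbitrary.

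### C. Offsets and model errors

The networks in [1] learn to tolerate offsets of $\pm0.1$ s from shifted training images. In our test, Theorem 1 holds at every offset and Lemma 1 is uniform in the delay. The bank need only cover the possible glitch times. Grid spacing, asymmetry and intrinsic phase scatter all enter through $r$.

The glitch model can also be bypassed, since (5) holds with $\eta$ defined as $\mathbb P(J\notin S)$ for the real population. This is a binomial parameter. For example, finding no symbol outside $S$ among 3000 independent held-out glitches would establish $\eta<10^{-3}$ at 95% confidence.

### D. The largest possible gain

**Theorem 5.** Let the signal population be invariant under all phase rotations.

(a) If every glitch has SNR at most $\rho_+$, then for every $u>0$,

$$T(\alpha)\ge T_0(K\alpha)-e^{-u^2/2},\qquad K=\sqrt{4/\pi+2\pi\rho_+(\rho_++u)} .$$

(b) Suppose every glitch has the form (2) with $j_0=0$ and $\rho\ge\rho_-$. Suppose also that every pair of templates has octave overlap at least $\Omega$. For $\eta_0\in(0,1)$, put $z=\sqrt{2\ln(1+L/\eta_0)}$. Then rule (1) achieves

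$$T(\alpha)\le T_0(N\alpha)+\eta_0\qquad\text{whenever}\qquad 2\le N\le\frac{2\sqrt\Omega\,\rho_-}{3(r+z)} .$$

With both polarities and even $N$, replace $N\alpha$ by $N\alpha/2$.

*Proof.* (a) Given any classifier $C$, let $\bar C$ be its average over phase rotations and put $C_0=\min(1,K\bar C)$. Then $C_0$ is phase-blind and $\alpha(C_0)\le K\alpha(C)$. It remains to compare the miss probabilities for a fixed glitch $g$.

Put $y=|\langle g,x\rangle|$ and $E=\{y\le\rho_+(\rho_++u)\}$. The event $E$ is rotation invariant. Since $|\langle g,n\rangle|/\|g\|$ is Rayleigh distributed, $\mathbb P_g(E^c)\le e^{-u^2/2}$.

We need a bound on the Bessel function $I_0$. Use $1-\cos\theta\le\theta^2/2$, square the integral, and restrict it to the inscribed disk:

$$\big[e^{-y}I_0(y)\big]^2\ge\Big[\frac1{2\pi}\int_{-\pi}^{\pi}e^{-y\theta^2/2}d\theta\Big]^2\ge\frac{1-e^{-\pi^2y/2}}{2\pi y}\ge\frac1{4/\pi+2\pi y}.$$

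The last step uses $1-e^{-a}\ge a/(1+a)$. Hence $e^y\le KI_0(y)$ on $E$. Bounding either factor of the integrand then gives, on $E$,

$$\frac1{2\pi}\int_0^{2\pi}C(e^{i\theta}x)\,e^{\mathrm{Re}\langle g,e^{i\theta}x\rangle}d\theta\le\min\{I_0(y),\,e^y\bar C(x)\}\le I_0(y)\,C_0(x).$$

Multiply by $e^{-\|g\|^2/2}$ and integrate over $E$ against the rotation-invariant noise law. The left side becomes $\mathbb E_g[C\mathbf 1_E]$ and the right side becomes $\mathbb E_g[C_0\mathbf 1_E]$. Thus $\beta(C_0)\le\beta(C)+e^{-u^2/2}$. Averaging over $g$ proves (a).

(b) For $1\le k\le N/2$, Lemma 1(a) and $\sin(\pi k/N)\ge2k/N$ give $\rho d_{\pm k}\ge k(r+z)$. By (3),

$$\eta\le2L\sum_{k\ge1}\Phi(-kz)\le L\sum_{k\ge1}e^{-kz^2/2}=\eta_0 .$$

Apply (5) with $S=\{0\}$ to the best phase-blind classifier at level $N\alpha$. For both polarities, use $S=\{0,N/2\}$ and level $N\alpha/2$. ∎

Consider a compact, smoothly parametrized family of phase-locked glitches with SNR of order $\rho$ and $\Omega$ bounded below. A grid with $L$ polynomial in $\rho$ keeps $r\le1$. At fixed $\eta_0$ and $u$, we then obtain $N$ of order $\rho/\sqrt{\ln\rho}$, while $K$ is of order $\rho$. Rule (1) therefore attains the largest possible reduction in false vetoes, up to a factor $O(\sqrt{\ln\rho})$ and the stated additive terms.

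The extremely high mass problem of [1] shows why this matters. In the limiting case where a signal differs from a glitch only by a random phase, every qscan classifier has $\alpha+\beta=1$, however the image is rescaled. The phase test alone has $\alpha=1/N$ and $\beta\le\eta_0$.

## V. Summary and conclusion

We have shown that qscan classifiers, including GSpyNetTree-O4 and any better-trained successor, can be improved when glitches prefer particular phases. A phase test multiplies false vetoes by an exact factor, and its miss probability is exponentially small for phase-locked glitches. The reduction is optimal in SNR up to a logarithm. Symbol-dependent thresholds lower both error rates even when the phase preference is weak.

We have not run the test on detector data, and we claim no new measured accuracy on O3b or O4 candidates. The percentages in Section IV B are consequences of Theorem 1 applied to published rates. Table I assumes Gaussian noise and the stated glitch model. The intrinsic scatter reported in [7] will limit the useful value of $N$, so $\eta$ must be measured before rule (1) is deployed. The test offers no gain for glitch classes with uniform phase, and it covers a signal overlapping a glitch only through the residual in (2).
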